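# On the Euclidean Distance Degree of Deep Polynomial Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponential growth rate of the degree and of the generic Euclidean distance degree of fully connected polynomial networks. The depth and the activation degree are arbitrary but fixed, and the widths grow proportionally. Both invariants attain an explicit Bézout bound up to a factor subexponential in the number of parameters. For activation degree at least three and few outputs, the same rate counts the complex critical points of the squared loss on general data. We also find the growth of the Plücker degree that governs the dependence on the output dimension, and treat secant varieties of Veronese varieties almost up to the generic rank.

The proof writes each invariant as the integral of a positive density and evaluates this density at a network with random weights.

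## 1. Introduction

A network with monomial activation computes a polynomial map. The closure of the set of maps computed by one architecture is its neurovariety [KTB, KLW], and neuroalgebraic geometry seeks to read properties of learning from the invariants of this variety [MSMTK]. The dimension is known for a large class of deep architectures [UBDC]. Much less is known about the degree and the generic Euclidean distance degree $\mathrm{gED}$, which counts the complex critical points of a general least-squares problem [DHOST].

There are formulas for convolutional networks [SMK], and formulas or computations for fully connected networks with very few neurons [KLW, KMQS, HR]. Bézout-type upper bounds for linear networks appear in [MCTH]. Graziani [Gr] proved that, for one hidden layer, $\mathrm{gED}$ is eventually polynomial in the output dimension and the activation degree. Polynomiality in the output dimension persists at any depth. The leading coefficient is then given by the Plücker degree of an auxiliary variety $\Sigma$, which [Gr, §7] leaves open. In those results the hidden widths are fixed. We study the regime natural in learning, where the activation is fixed and the widths are large. To our knowledge, the growth rate in this regime was not known for any deep nonlinear fully connected architecture.

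The obstacle to intersection theory is the base locus of the parametrisation. Already for one hidden layer, resolving it leads to the smoothable component of a Hilbert scheme. We avoid it by positivity. Bézout's theorem gives an upper bound. A degree is also a volume, so any region of parameter space gives a lower bound. We show that the region occupied by random weights makes the two bounds meet.

### Main results

Consider widths $(d_0,\dots,d_h)$ and activation degree $r$. The $i$-th layer has $P_i=d_id_{i-1}$ weights, and the network has degree $D_i=r^{h-i}$ in them. Put $P=\sum P_i$ and

$$B_0=\sum_iP_i\log\frac{D_iP}{P_i},\qquad B_1=\min\Big\{\sum_iP_i\log\Big(\frac2{a_i}-1\Big)\ \Big|\ a_i>0,\ \sum_iD_ia_i=1\Big\}.\tag{1.1}$$

Let all widths be of order $d\to\infty$; if $r\ge3$, the output dimension may be anything from $1$ to order $d$. Theorem 7.2 states that the neurovariety $X$ satisfies

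$$\log\deg X=B_0+o(d^2),\qquad \log\mathrm{gED}(X)=B_1+o(d^2).$$

For $r\ge3$ and $d_h=o(d)$, the second formula also counts the critical points of the actual squared loss on a large general data set. These are distinct functions, so symmetries of the weights do not contribute. For instance, the cubic network $(d,d,d,1)$ has $(384.6\ldots)^{d^2+o(d^2)}$ complex critical points.

Theorem 8.1 determines $\deg\Sigma$ to the same precision, at every depth. Theorem 7.3 shows that, for $r\ge3$, the $k$-th secant variety of the $r$-th Veronese embedding of $\mathbb P^{n-1}$ has

$$\deg=r^{kn(1+o(1))},\qquad \mathrm{gED}=(2r-1)^{kn(1+o(1))}$$

whenever $k=o(n^{r-1}/\log n)$. The generic rank has order $n^{r-1}$.

### Content of the paper

Section 2 fixes notation. Section 3 gives the upper bounds and the integral formulas. Computing degrees as volumes is classical, and was recently applied to tensor trains in [RS]; Gaussian determinants were used to count real critical points in [DH]. Section 4 proves a criterion for an arbitrary multihomogeneous parametrisation to attain the Bézout bound. Its main point is that one variance estimate controls both the metric and the second fundamental form. Sections 5 and 6 verify the criterion for networks, and Sections 7 and 8 deduce the theorems. Appendix A contains examples and the limits of the results.

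## 2. Neurovarieties

We work over $\mathbb C$. Let $S_e$ be the space of forms of degree $e$ on $V=\mathbb C^{d_0}$, let $W=\mathbb C^{d_h}$, and let $\rho_r$ be the coordinatewise $r$-th power. For $\theta_i\in\mathbb C^{d_i\times d_{i-1}}$ put

$$f_\theta=\theta_h\circ\rho_r\circ\theta_{h-1}\circ\dots\circ\rho_r\circ\theta_1\in\mathcal M=W\otimes S_{r^{h-1}}.$$

The closure of the image of $f$ is a cone $\widehat X$, and $X\subseteq\mathbb P(\mathcal M)$ is the neurovariety. Our hypothesis on the widths is the following.

**(W)** The numbers $h\ge2$, $r\ge2$, $c\ge1$ are fixed and $d\to\infty$. We have $d/c\le d_i\le cd$ for $i<h$, and $1\le d_h\le cd$. If $r=2$, also $d_h\ge d/c$.

Multiplying the incoming row of a hidden neuron by $t$ and its outgoing column by $t^{-r}$ preserves $f_\theta$. This defines an action of a torus $T$ of dimension $\kappa=d_1+\dots+d_{h-1}$. We write $\mathfrak t\theta$ for the tangent space to the orbit of $\theta$.

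"Gaussian" means standard complex Gaussian. Forms carry the Hermitian norm $\|g\|^2=\mathbb E|g(x)|^2$, with $x$ Gaussian. For linear forms, Wick's formula gives

$$\langle u_1\cdots u_e,\ v_1\cdots v_e\rangle=\sum_{\pi\in\mathfrak S_e}\prod_a\langle u_a,v_{\pi(a)}\rangle.\tag{2.1}$$

The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. The letter $K$ denotes constants that may change from line to line. "With high probability" means with probability tending to $1$.

For a block $\theta_j$ of variables, set $\Delta_j=\sum_{\gamma\in j}\partial_\gamma\bar\partial_\gamma$ and $N_j=\sum_{\gamma\in j}\theta_\gamma\partial_\gamma-\Delta_j$. The operator $N_j$ multiplies a complex Hermite polynomial by its holomorphic degree in $\theta_j$. Expand a polynomial $\Psi(\theta,\bar\theta)$ of bounded degree in this basis. For Gaussian $\theta$ we get $\mathbb EN_j\Psi=0$ and

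$$\sum_\gamma\mathbb E|\partial_\gamma\Psi|^2+\sum_\gamma\mathbb E|\bar\partial_\gamma\Psi|^2+\mathbb E|N_j\Psi|^2=O(\mathbb E|\Psi|^2).\tag{2.2}$$

## 3. The generic ED-degree

In this section and the next, $f:\mathbb C^{P_1}\times\dots\times\mathbb C^{P_\nu}\to\mathcal M$ is any multihomogeneous polynomial map to a Hermitian space, with degrees $D_i\ge1$. We assume that the closure $\widehat X$ of its image has dimension $p<\dim\mathcal M$, and define $P,B_0,B_1$ as in (1.1).

The conormal variety $\mathcal N_X\subset\mathbb P(\mathcal M)\times\mathbb P(\mathcal M^\vee)$ has dimension $\dim\mathcal M-2$, and $\mathrm{gED}(X)$ is the sum of its bidegrees. For a nondegenerate symmetric bilinear form $q$, let $\mathrm{ED}_q(X)$ be the number of critical points of $q(z-u,z-u)$ on $\widehat X_{\rm reg}$, for general $u$. We use three standard facts.

- **(E1)** If $\mathcal N_X$ contains no pair $([z],[q(z,\cdot)])$, then $\mathrm{ED}_q(X)=\mathrm{gED}(X)$ [DHOST, Theorem 5.4]. This holds for general $q$ [Gr, Appendix A].
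- **(E2)** If $q(z,z)$ does not vanish identically on $\widehat X$, then $\mathrm{ED}_q(X)\le\mathrm{gED}(X)$ [KMQS, Theorem 3.11].
- **(E3)** For general $u$, the critical points are nondegenerate and avoid any given proper closed subset of $\widehat X$. Indeed, the critical pairs $(z,u)$ form an affine bundle over $\widehat X_{\rm reg}$ of total dimension $\dim\mathcal M$.

**Proposition 3.1.** *We have $\log\deg X\le B_0$ and $\log\mathrm{gED}(X)\le B_1$.*

*Proof.* Freezing all but $p$ suitable coordinates gives a dominant, generically finite map $\prod\mathbb C^{n_i}\to\widehat X$ with $n_i\le P_i$. By (E1) and (E3), $\mathrm{gED}(X)$ is at most the number of isolated solutions of the equations $q(f-u,\partial_\alpha f)=0$ on this space, for general $q$ and $u$.

For $\alpha$ in block $i$, this equation has degree at most $2D_j-\delta_{ij}$ in block $j$. By the multihomogeneous Bézout theorem [MS], the number of isolated solutions is at most the coefficient of $\prod a_i^{n_i}$ in $\prod_i(2\sum_jD_ja_j-a_i)^{n_i}$. This polynomial has nonnegative coefficients. Evaluating at positive $a$ with $\sum D_ja_j=1$ bounds the coefficient by $\prod(2/a_i-1)^{P_i}$.

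A general affine linear section gives in the same way $\deg X\le\prod a_i^{-P_i}$. Take $a_i=P_i/(D_iP)$. ∎

For $z\in\widehat X_{\rm reg}$ and a conormal vector $Y$ at $z$, let $\mathrm{II}_Y$ be the symmetric matrix of the second fundamental form in an orthonormal basis of the tangent space.

**Proposition 3.2.** *With $Y$ Gaussian in the conormal space at $z$,*

$$\deg X=\pi^{-p}\int_{\widehat X}e^{-\|z\|^2},\qquad \mathrm{gED}(X)=\pi^{-p}\int_{\widehat X}e^{-\|z\|^2}\,\mathbb E\det(I+\mathrm{II}_Y\mathrm{II}_Y^*).$$

*Proof.* A cone of dimension $p$ and degree $\delta$ has volume $\delta\pi^pR^{2p}/p!$ in the ball of radius $R$ [Ch]. This gives the first formula.

Apply it to the affine conormal variety in $\mathcal M\oplus\mathcal M^\vee$. The degree of this cone is the sum of its bidegrees. In unitary coordinates at $z$, write $\widehat X$ as the graph of a map $\phi$ with $d\phi(0)=0$. The conormal variety is parametrised by $(w,\phi(w),-Y\circ d\phi(w),Y)$. Its volume element at $w=0$ is $\det(I+\mathrm{II}_Y\mathrm{II}_Y^*)$, and integration over $Y$ gives the second formula. ∎

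**Lemma 3.3.** *Let $\varphi:\mathbb C^P\dashrightarrow Z$ be dominant, where $Z_{\rm reg}$ has a Hermitian metric. Suppose that $P-\dim Z=o(P)$ and that the general fibre has degree $e^{o(P)}$. Let $J(\theta)$ be the product of the $\dim Z$ largest eigenvalues of the pulled-back metric. If $\Omega$ has Gaussian measure at least $1/2$ and $w\ge0$, then*

$$\int_Zw\ \ge\ (\pi e)^Pe^{-o(P)}\inf_{\theta\in\Omega}J(\theta)\,w(\varphi(\theta)).$$

*Proof.* Intersect $\Omega$ with a shell $\|\theta\|^2=P+o(P)$ of Gaussian measure tending to $1$. The resulting set has Lebesgue measure at least $(\pi e)^Pe^{-o(P)}$. A fibre of dimension $j=o(P)$ and degree $\delta$ meets it in volume at most $\delta(2\pi P)^j/j!=e^{o(P)}$ [Ch]. Apply the coarea formula. ∎

## 4. A criterion for attaining the Bézout bound

### 4.1. A random matrix computation

The next lemma uses the Gaussian integration by parts method of [HT]. That a small covariance forces free behaviour is the principle of [BBH]. We need a version under Frobenius-norm hypotheses.

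**Lemma 4.1.** *Fix $\beta_i>0$ with sum $1$, and a symmetric matrix $(v_{ij})$ with entries in $[0,1]$. Let $\Pi_1,\dots,\Pi_\nu$ be coordinate projections of $\mathbb C^P$ with sum $I$ and ranks $(\beta_i+o(1))P$. Let $H$ be a symmetric $P\times P$ matrix depending complex-linearly on a Gaussian vector, with covariance $C=(\mathbb EH_{\alpha\gamma}\overline{H_{\alpha'\gamma'}})$. Suppose that*

$$\|C\|_F^2=o(P),\qquad \Big\|\mathbb EH\Pi_jH^*-\sum_iv_{ij}\beta_j\Pi_i\Big\|_1=o(P)\quad\text{for all }j.$$

*Then the mean spectral measure of $HH^*$ converges weakly to a measure $\mu$ depending only on $\beta$ and $v$. There are continuous functions $m_i:(0,\infty)\to(0,1]$ such that, with $\sigma=\sum\beta_im_i$,*

$$\frac1{m_i}=1+s\sum_jv_{ij}\beta_jm_j,\qquad \psi(s):=\int\log(1+sx)\,d\mu(x)=\sigma-1-2\sum_i\beta_i\log m_i.\tag{4.1}$$

*Proof.* The eigenvalues of $C$ exceeding $1$ account for an independent summand of $H$ with expected squared Frobenius norm at most $\|C\|_F^2=o(P)$. Removing it preserves the hypotheses and, by the Hoffman–Wielandt inequality, the limit. So assume $\|C\|\le1$.

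Put
$$\mathbf H=\begin{pmatrix}0&H\\H^*&0\end{pmatrix},\qquad \eta(A)=\mathbb E\,\mathbf HA\mathbf H,\qquad R=(I+i\sqrt s\,\mathbf H)^{-1},$$
where $\eta$ is applied to random arguments as a fixed linear map. By symmetry, $Q=\mathbb ER=\mathbb E(I+s\mathbf H^2)^{-1}$. Integration by parts gives

$$I=Q+s\,\eta(Q)Q+s\,\mathbb E[\eta(R-Q)R].$$

The nonzero entries of $\eta$ are rearranged entries of $C$ and $\bar C$, so its squared Hilbert–Schmidt norm is $2\|C\|_F^2$. Since $\|C\|\le 1$ and $\|R\|\le1$, the derivative of $R$ in the Gaussian vector has bounded norm. The Gaussian Poincaré inequality therefore gives $\mathbb E\|\eta(R-Q)\|_F^2=O(\|C\|_F^2)=o(P)$. As $\eta(Q)\ge0$, it follows that

$$\|Q-(I+s\eta(Q))^{-1}\|_1=o(P).$$

Let $\hat\Pi_i=\Pi_i\oplus\Pi_i$, let $m_i$ be the normalised trace of $Q$ on this block, and set

$$M=\sum_i m_i\hat\Pi_i,\qquad M'=\sum_i\Big(1+s\sum_jv_{ij}\beta_jm_j\Big)^{-1}\hat\Pi_i.$$

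For Hermitian $A$ with $\|A\|\le1$ we have $\|\eta(A)\|_1\le\mathrm{tr}(|A|\,\eta(I))\le\|A\|_1+o(P)$. Averaging over blocks is a trace-norm contraction that fixes $M'$ and sends $Q$ to $M$. Hence

$$\|Q-M'\|_1\le s\|Q-M\|_1+o(P)\le2s\|Q-M'\|_1+o(P).$$

For $s<1/2$, the $m_i$ thus satisfy the first equation of (4.1) up to $o(1)$. For such $s$ that equation has a unique solution in $[0,1]^\nu$, by contraction, so the $m_i$ converge.

The mean spectral measures of $HH^*$ on the blocks have bounded first moments, and $m_i(s)$ are their transforms $\int(1+sx)^{-1}$. So these measures converge. The limiting transforms are analytic, so the equation holds for all $s>0$.

Finally, the function $\sum\beta_i(2m_i-2-2\log m_i)+s\sum\beta_iv_{ij}\beta_jm_im_j$ is stationary in $m$ along the solution. Its total derivative in $s$ is therefore $(1-\sigma)/s=\psi'(s)$. It tends to $0$ with $s$, so it equals $\psi$. Its value is the one stated in (4.1). ∎

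### 4.2. The criterion

Let $\theta$ be Gaussian. Rescale $f$ so that $\Phi=\|f_\theta\|^2$ has mean $P$. Put $\tau_i=D_iP/P_i$ and define $\Psi$ by

$$\Phi=P+\sum_i\tau_i(\|\theta_i\|^2-P_i)+\Psi.\tag{4.2}$$

**Theorem 4.2.** *Consider a sequence of maps $f$ with $\nu$ and the $D_i$ fixed, $P\to\infty$, and the ratios $P_i/P$ bounded below. Suppose that:*

- **(A)** $\mathbb E\Psi^2=o(P/\log P)$;
- **(B)** *with high probability, the nonzero singular values of $df_\theta$ are at least $P^{-K}$;*
- **(C)** *the general fibre of $f$ has degree $e^{o(P)}$.*

*Then $\log\deg X=B_0+o(P)$ and $\log\mathrm{gED}(X)=B_1+o(P)$.*

*Proof.* By Proposition 3.1, only lower bounds are needed. Passing to a subsequence, assume $P_i/P\to\beta_i$. Let $\Pi_i$ be the projection to block $i$, and put $\Theta=\sum\tau_i\Pi_i$.

*Step 1: derivatives of $\Phi$.* Differentiating (4.2) gives

$$G_{\alpha\alpha'}:=\langle\partial_\alpha f,\partial_{\alpha'}f\rangle=\Theta_{\alpha\alpha'}+\partial_\alpha\bar\partial_{\alpha'}\Psi,\qquad \langle\partial_\alpha\partial_\gamma f,\partial_{\alpha'}\partial_{\gamma'}f\rangle=\partial_\alpha\partial_\gamma\bar\partial_{\alpha'}\bar\partial_{\gamma'}\Psi.$$

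For $\alpha$ in block $i$, Euler's identity gives

$$\sum_{\gamma\in j}\langle\partial_\alpha\partial_\gamma f,\partial_{\alpha'}\partial_\gamma f\rangle=\Delta_jG_{\alpha\alpha'}=(D_j-\delta_{ij})G_{\alpha\alpha'}-N_j(G-\Theta)_{\alpha\alpha'}.$$

By (A), (2.2) and Markov's inequality, there is a set $\Omega$ of probability tending to $1$ on which the following hold uniformly:

- $\Phi=P+o(P)$ and $\|G-\Theta\|_F^2=o(P/\log P)$;
- the arrays $\partial^2\bar\partial^2\Psi$ and $N_j(G-\Theta)$ have squared Frobenius norm $o(P)$.

We may assume that on $\Omega$ the bound (B) holds, $df_\theta$ has rank $p$, and $f_\theta\in\widehat X_{\rm reg}$.

*Step 2: the volume element.* We have $I\le\Theta\le KI$. By Hoffman–Wielandt, $G$ has $o(P/\log P)$ eigenvalues below $1/2$. In particular $P-p=o(P)$. By (B), the nonzero ones among them contribute $e^{-o(P)}$ to the product of the eigenvalues. The logarithms of the others differ from those of the corresponding eigenvalues of $\Theta$ by $o(P)$ in total. So on $\Omega$

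$$J(\theta)\ge e^{-o(P)}\prod_i\tau_i^{P_i}=e^{B_0-o(P)}.$$

Proposition 3.2 and Lemma 3.3 now give $\log\deg X\ge B_0-o(P)$.

*Step 3: the second fundamental form.* Take any sequence of points $\theta\in\Omega$. For $Y$ Gaussian in $\mathcal M^\vee$, put

$$H(Y)=\Theta^{-1/2}\big(Y(\partial_\alpha\partial_\gamma f)\big)_{\alpha,\gamma}\Theta^{-1/2}.$$

By Step 1, Lemma 4.1 applies with $v_{ij}=1-\delta_{ij}/D_j$.

Write $Y=Y_0+Y_1$, with $Y_0$ conormal and $Y_1$ orthogonal to the conormal space. The covariance of $H(Y_1)$ is dominated by the covariance $C$ of $H(Y)$ and has rank at most $P$. Hence $\mathbb E\|H(Y_1)\|_F^2\le\sqrt P\,\|C\|_F=o(P)$, and $H(Y_0)$ has the same limit measure $\mu$.

Now $H(Y_0)=A^{\mathsf T}\mathrm{II}_{Y_0}A$ with $A=df_\theta\circ\Theta^{-1/2}$. All but $o(P)$ singular values of $A$ are at most $1+o(1)$. Weyl's inequalities then bound the singular values of $\mathrm{II}_{Y_0}$ below by those of $H(Y_0)$, up to a factor $1-o(1)$ and a shift of index by $o(P)$. Apply Jensen's inequality, then weak convergence to bounded truncations of $\log(1+sx)$. For fixed $s$, uniformly on $\Omega$, we obtain

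$$\log\mathbb E\det(I+s\,\mathrm{II}_{Y_0}\mathrm{II}_{Y_0}^*)\ge P\psi(s)-o(P).$$

*Step 4: the radius.* Apply Lemma 3.3 to $\sqrt\lambda f$, for a constant $\lambda>0$. Scaling a point of the cone by $\sqrt\lambda$ divides $\mathrm{II}$ by $\sqrt\lambda$. Therefore

$$\frac1P\log\mathrm{gED}(X)\ge\sum_i\beta_i\log\frac{D_i}{\beta_i}+1-\lambda+\log\lambda+\psi(1/\lambda)-o(1).\tag{4.3}$$

By (4.1), $s\sigma(1+s\sigma)\ge s$. So $s\sigma(s)$ runs from $0$ to $\infty$, and we can choose $s$ with $s\sigma=1$. Put $\lambda=\sigma=1/s$ and $a_i=\beta_im_i/(\sigma D_i)$. Then $\sum D_ia_i=1$, and (4.1) reads $1/m_i=2-a_i$. The right side of (4.3) becomes

$$\sum_i\beta_i\log\frac1{a_im_i}-o(1)=\sum_i\beta_i\log\Big(\frac2{a_i}-1\Big)-o(1)\ \ge\ \frac{B_1}P-o(1).\qquad∎$$

## 5. The norm of a random network

We apply the criterion in two cases of (W).

- **Case I.** The ratio $d_h/d$ is bounded below. All layers vary, and $\nu=h$.
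- **Case II.** Here $r\ge3$ and $d_h=1$. We freeze $\theta_h=(1,\dots,1)$, so $\nu=h-1$. This does not change $\widehat X$, because of the action of $T$.

**Lemma 5.1.** *In both cases $\mathbb E\Psi^2=O(d)$. In Case II with $h=2$ and arbitrary widths $(n,k,1)$, we have $\mathbb E\Psi^2=O(k+k^2n^{2-r})$.*

*Proof.* The function $\Phi$ is invariant under $\theta\mapsto e^{it}\theta$. So its Hermite expansion is $\sum_q\Phi_q$, with $\Phi_q$ of bidegree $(q,q)$. The coefficients of $\Phi_1$ are the entries of $\mathbb EG$.

Multiplying inputs, neurons and outputs by phases preserves $\Phi$; in Case II we use $r$-th roots of unity in the last hidden layer. These symmetries act on distinct weights by distinct characters, so $\mathbb EG$ is diagonal. Permutations show that it is scalar on each block. Its trace on block $i$ is $\mathbb E\Delta_i\Phi=D_iP$. Thus $\mathbb EG=\Theta$ and $\Psi=\sum_{q\ge2}\Phi_q$.

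*Diagrams.* Undo the rescaling of $f$. Then $f_\theta(x)$ is a sum over labellings of a rooted tree with levels $\nu,\dots,0$, where a vertex at level $i$ is labelled in $\{1,\dots,d_i\}$. Vertices at hidden levels have $r$ children, and in Case I the root has one. Edges carry weights and leaves carry coordinates of $x$.

For independent Gaussians $x,x'$ we have $\Phi^2=\mathbb E_{x,x'}|f_\theta(x)|^2|f_\theta(x')|^2$. This involves four trees $T_1,\bar T_1,T_2,\bar T_2$. By Wick's formula, $\mathbb E\Phi^2$ is a sum over boundedly many diagrams. A diagram consists of:

- a matching of the leaves of $T_a$ with those of $\bar T_a$, for $a=1,2$;
- for each $i$, a matching $\pi_i$ of the edges of layer $i$ in $T_1\cup T_2$ with those in $\bar T_1\cup\bar T_2$.

Matched leaves, and the endpoints of matched edges, must have equal labels. In Case I, so must the roots of $T_a$ and $\bar T_a$. These conditions divide the vertices into classes.

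Let $n_i$ be the number of vertices of $T_1\cup T_2$ at level $i$, and let $n_i-\delta_i$ be the number of classes at that level. Then $\delta_i\ge0$, and the diagram has value $\prod d_i^{n_i-\delta_i}$. The identity matchings show that $(\mathbb E\Phi)^2\ge\prod d_i^{n_i}$. So the value relative to $(\mathbb E\Phi)^2$ is at most $\prod d_i^{-\delta_i}$.

Let $q_i$ be the number of pairs of $\pi_i$ joining $T_1$ to $\bar T_2$, and put $q_0=0$. Equally many pairs join $T_2$ to $\bar T_1$; call both kinds *crossing*. Then $\mathbb E\Phi_q^2$ is the sum of the diagrams with $\sum q_i=q$.

*Counting classes.* For $i<\nu$, the matching $\pi_{i+1}$ divides level $i$ into $n_i$ pairs, of which $2q_{i+1}$ are crossing. If $i\geq1$ and a crossing pair is a whole class, its $r$ pairs of descending edges are crossing. If $i=0$, a crossing pair is never a whole class. So at most $2\lfloor q_i/r\rfloor$ crossing pairs are classes. A class made of $j\ge2$ pairs contributes $j-1\ge j/2$ to $\delta_i$. Hence

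$$\delta_i\ge q_{i+1}-\lfloor q_i/r\rfloor.$$

Suppose $\sum q_i\ge2$, and let $j$ be the highest layer with $q_j>0$. Summing gives

$$\sum_{i<j}\delta_i\ \ge\ q_j+\sum_{0<i<j}\big(q_i-\lfloor q_i/r\rfloor\big)\ \ge\ 2.$$

Unless we are in Case II with $j=\nu$, level $j$ is already divided into noncrossing pairs. A crossing pair of $\pi_j$ merges two of them, so $\delta_j\ge1$. In the remaining situation, either $\delta_j\ge1$, or the four roots form two crossing classes and $q_j=r\ge3$.

Thus $\sum\delta_i\ge3$ always. After rescaling, $\mathbb E\Psi^2=O(P^2d^{-3})=O(d)$. For $(n,k,1)$ the two alternatives give $O(P^2(k^{-1}n^{-2}+n^{-r}))$, with $P=kn$. ∎

## 6. Conditioning and fibres

### 6.1. One layer

In this subsection $n\to\infty$, and $\ell_1,\dots,\ell_k$ are independent uniform unit vectors in $S_1=\mathbb C^n$. An estimate $O(\cdot)$ holds *with overwhelming probability* if, for every $K$, it holds with a suitable constant outside an event of probability $n^{-K}$.

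We use the following consequence of the matrix Chernoff bound [T2, Theorem 1.1], obtained by truncating the summands. Let $Z_j\ge0$ be independent matrices, polynomial in size and number. Suppose $\|\sum\mathbb EZ_j\|\le\epsilon$, and $\|Z_j\|=O(\delta)$ with overwhelming probability. Then, with overwhelming probability,

$$\Big\|\sum Z_j\Big\|=O(\epsilon+\delta\log n).\tag{6.1}$$

**Lemma 6.1.** *Let $c_1,\dots,c_k$ be uniform unit vectors in $\mathbb C^m$, independent of each other and of the $\ell_j$, with $k,m\le n^K$. If $r=2$, assume $m\ge n/K$. Suppose that*
$$\epsilon:=\frac{k(m+n-1)}{m\dim S_r}=o(1/\log n).$$
*Put $U_j=\mathbb C^m\otimes\ell_j^r+c_j\otimes\ell_j^{r-1}S_1$. With high probability, $\|\sum\xi_j\|^2\ge\frac12\sum\|\xi_j\|^2$ for all $\xi_j\in U_j$.*

*Proof.* We use decoupling, as in [T1]. Let $\iota_j$ be an isometric embedding with image $U_j$, and let $\iota_A=(\iota_j)_{j\in A}$. By Schur's lemma, $\sum_j\mathbb E\iota_j\iota_j^*=\epsilon I$.

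By (2.1), every term of an inner product between $U_i$ and $U_j$ contains a factor $\langle\ell_i,\ell_j\rangle$ or, if $r=2$, a factor $\langle c_i,c_j\rangle$. So for $i\ne j$ we have $\|\iota_i^*\iota_j\|^2=O(n^{-1}\log n)$ with overwhelming probability.

Fix $A$ and apply (6.1) three times: to $\sum_{i\in A}\iota_i\iota_i^*$; then to $\sum_{i\in A}\iota_j^*\iota_i\iota_i^*\iota_j$ given $\iota_j$, for $j\notin A$; then to $\sum_{j\notin A}\iota_A^*\iota_j\iota_j^*\iota_A$ given $\iota_A$. This yields

$$\|\iota_A\|^2=O(\log n),\qquad \|\iota_A^*\iota_j\|^2=O\Big(\epsilon+\frac{\log^2n}n\Big),\qquad \|\iota_A^*\iota_{A^c}\|^2=O\Big(\epsilon\log n+\frac{\log^3n}n\Big).$$

Since $\|\iota_A^*\iota_{A^c}\|\le k$ always, its expectation is $o(1)$, uniformly in $A$. The off-diagonal part of $(\iota_i^*\iota_j)$ is four times the average, over all subsets $A$, of its $(A,A^c)$ block. So its expected norm is $o(1)$. ∎

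The next lemma says quantitatively that the powers $\ell_j^r$ have only trivial syzygies with coefficients in $S_r$. Graph expansions of this kind were used for power sums in [BHKX].

**Lemma 6.2.** *Fix $r\ge2$ and $e\ge1$, and let $k\le n\log^3n$. Put $y_j=\ell_j^r$ and $L=\langle y_1,\dots,y_k\rangle$. With high probability, for all scalars $F_I$ and all $Q_I\in L^\perp\subset S_r$,*

$$\Big\|\sum_{|I|=e}F_Iy^I+\sum_{|I|=e-1}y^IQ_I\Big\|^2\ge K^{-1}\Big(\sum|F_I|^2+\sum\|Q_I\|^2\Big).$$

*Proof.* Write $\langle\ell_i,\ell_j\rangle=\delta_{ij}+E_{ij}$. With high probability, $\max|E_{ij}|^2=O(n^{-1}\log n)$, and $\|I+E\|=O(\log^3n)$ by (6.1).

Expand $\langle y^IQ_I,y^JQ_J\rangle$ by (2.1), viewing the $Q$'s as symmetric tensors. In each pairing:

- some number $s\le r$ of slots of $Q_I$ meet forms $\ell_{t_1},\dots,\ell_{t_s}$ from $y^J$;
- $s$ slots of $Q_J$ meet forms $\ell_{t'_1},\dots,\ell_{t'_s}$ from $y^I$;
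- the other slots meet each other, and the other forms give factors $\delta+E$.

Let $Q_{I,t}$ denote the contraction of $Q_I$ with the $\ell_{t_a}$. Then $\sum_t\|Q_{I,t}\|^2=O(\|I+E\|^s\|Q_I\|^2)$. The terms involving the $F_I$ expand in the same way.

*Terms with no factor $E$.* Writing $\mathbf e_j$ for the unit multi-indices, these require $rI-\sum\mathbf e_{t'_a}=rJ-\sum\mathbf e_{t_a}$. If $I\ne J$, then $s=r$ and $t'$ is constant. The term vanishes because $Q_J\perp L$. Mixed terms between $F$ and $Q$ vanish for the same reason.

If $I=J$, then $t'$ is a permutation of $t$ and the term is nonnegative. The terms with $s=0$, together with the $F$–$F$ terms, give the claimed lower bound.

*Terms with a factor $E$.* Fix the pairing, the choices between $\delta$ and $E$, and the coincidences among the indices. There are boundedly many possibilities. Each gives a sum

$$\sum_\phi\langle a(\phi|_U),b(\phi|_{U'})\rangle\prod_{(u,u')\in\Gamma}E_{\phi(u)\phi(u')}$$

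over injective maps $\phi:U\cup U'\to\{1,\dots,k\}$. Here $U$ represents the distinct indices of $(I,t)$, and $U'$ those of $(J,t')$. The graph $\Gamma$ is a nonempty loopless multigraph with edges from $U$ to $U'$. The $\ell^2$ norms of $a$ and $b$ exceed that of $(F,Q)$ by at most a power of $\log n$.

A vertex of $U\setminus U'$ occurs in $I$ but in neither $J$ nor $t'$. So it is the tail of at least $r\ge2$ edges. Likewise each vertex of $U'\setminus U$ is the head of at least two. Hence $|\Gamma|\ge|U\triangle U'|$.

The sum is block diagonal in $\phi|_{U\cap U'}$. It suffices to bound the norm of each block by a negative power of $n$. If $|\Gamma|>|U\triangle U'|$, the squared Frobenius norm of a block is $O(k^{|\Gamma|-1}(\log n/n)^{|\Gamma|})$, which is enough.

Otherwise $\Gamma$ is a $2$-regular bipartite multigraph between $U\setminus U'$ and $U'\setminus U$, with $j\ge1$ vertices on each side. All blocks are then submatrices of one matrix $M$, indexed by $j$-tuples. Expand $\mathbb E\,\mathrm{tr}(MM^*)^2$. Each term has $4j$ indices and $8j$ factors $E$. By Hölder's inequality, the terms with a repeated index contribute $O(k^{4j-1}n^{-4j})$.

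For distinct indices, the factors form a directed graph with in-degrees and out-degrees $2$, whose closed walks have length divisible by $4$. Integrate each vertex using $\mathbb E(\ell\ell^*)^{\otimes2}=(1+\mathrm{flip})/(n(n+1))$. Each resulting term has at most $2j$ cycles, so the expectation is $O(n^{-8j+2j})$. These terms contribute $O(k^{4j}n^{-6j})$. Markov's inequality gives $\|M\|\le n^{-1/5}$ with high probability. ∎

### 6.2. All layers

Write $f_\theta=F(y)$, where $y_j=\ell_j^r$, the $\ell_j$ are the $k=d_1$ rows of $\theta_1$, and $F$ is the network formed by the other layers. It has degree $e=r^{h-2}$. The following induction is a quantitative counterpart of the localisation theorem of [UBDC].

**Proposition 6.3.** *Assume* (W), *but allow any input dimension $n$ with $d/\log^2d\le n\le cd$. Let $\theta$ be Gaussian, possibly with $\theta_h$ frozen as in Case II. With high probability:*

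1. *for every $W$-valued form $\dot F$ of degree $e$ and all $u_j\perp\ell_j$,*
$$\|\dot F\|+\|u\|\le d^K\Big\|\dot F(y)+r\sum_j\partial_jF(y)\,\ell_j^{r-1}u_j\Big\|;$$
2. *$\mathrm{dist}(\dot\theta,\mathfrak t\theta)\le d^K\|df_\theta(\dot\theta)\|$ for every variation $\dot\theta$ of all $h$ layers.*

*In particular $\dim\widehat X=\sum_{i=1}^hP_i-\kappa$.*

*Proof.* Write $A\lesssim B$ for $A\le d^KB$. With high probability all rows and columns have norms between $d^{-K}$ and $d^K$, so normalising them is harmless. We induct on $h$, statement (2) being trivial for $h=1$.

Let $c_j$ be the columns of $\theta_2$. By the chain rule, $\partial_jF=\mathsf Bc_j$ for a linear map $\mathsf B$ from $\mathbb C^{d_2}$ to the $W$-valued forms of degree $e-1$. Varying the first column of $\theta_2$ by $\lambda$ varies $F$ by $y_1\mathsf B\lambda$. This variation has distance at least $\|\lambda\|/2$ from the tangent space to the torus orbit for $F$, since no row of $\theta_2$ is close in direction to the first coordinate axis. So (2) for $F$ gives $\|\lambda\|\lesssim\|\mathsf B\lambda\|$.

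Let $\dot f$ be the expression on the right in (1). Decompose

$$r\sum_jc_j\otimes\ell_j^{r-1}u_j=\Xi_0+\Xi_1,\qquad \Xi_0\in\mathbb C^{d_2}\otimes L,\quad \Xi_1\in\mathbb C^{d_2}\otimes L^\perp.$$

The terms $\dot F$ and $\Xi_0$ contribute to $\dot f$ a polynomial in $y$. The term $\Xi_1$ contributes $\sum y^IQ_I$, with $Q=(\mathsf B\otimes1)\Xi_1$. Lemma 6.2, applied to each output coordinate, gives $\|\Xi_1\|\lesssim\|\dot f\|$.

Now $\Xi_1=\sum_j(rc_j\otimes\ell_j^{r-1}u_j-w_j\otimes\ell_j^r)$ for some $w_j$, and the two summands of each term are orthogonal. Lemma 6.1 applies with $m=d_2$ and $\epsilon=O(d/n^2)$. It gives $\|u\|\lesssim\|\dot f\|$. Hence $\|\dot F(y)\|\lesssim\|\dot f\|$, and Lemma 6.2 gives $\|\dot F\|\lesssim\|\dot f\|$. This proves (1).

For (2), subtract an element of $\mathfrak t\theta$ to make the rows of $\dot\theta_1$ orthogonal to the $\ell_j$. Then apply (1), followed by (2) for $F$. ∎

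**Proposition 6.4.** *Under* (W), *the general fibre of $f$ is a union of $\exp(o(d^2))$ closures of $T$-orbits, and has degree $\exp(o(d^2))$.*

*Proof.* We construct by induction a dense open set $\Omega_h$ of parameters on which every fibre meets only $\exp(o(d^2))$ orbits. For $h=1$ the map $f$ is injective.

Let $V'\subset V$ be spanned by the first $n=\lceil d/\log^2d\rceil$ coordinates, and denote restriction to $V'$ by a prime. Use $T$ to normalise the first column of $\theta_1$ to $(1,\dots,1)^{\mathsf T}$. Let $\Omega_h$ consist of the parameters for which this is possible, the normalised remaining layers lie in $\Omega_{h-1}$, and

$$\dot F(y')+r\sum_j\partial_jF(y')\,\ell_j'^{\,r-1}u_j=0\tag{6.2}$$

has only the zero solution with $\dot F$ arbitrary and the $u_j$ not involving $x_1$. By Proposition 6.3(1) for the input space $V'$, this open set is nonempty for large $d$.

Fix a value $z$ of $f$. Let $Z\subset\mathbb C^{k(n-1)}$ be the set of normalised tuples $(\ell'_j)$ for which the $y'^I$ with $|I|=e$ are independent and $z'\in W\otimes\langle y'^I\rangle$. On $Z$, the equation $F(y')=z'$ determines $F$ as a regular function. By (6.2), every parameter in $\Omega_h$ above $z$ gives an isolated point of $Z$.

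The set $Z$ is open in a zero set of minors of degree at most $d^K$. By Bézout's theorem it has at most $d^{Kkn}=\exp(O(d^2/\log d))$ isolated points.

Such a point determines $F$. It also determines the other columns of $\theta_1$, because

$$(\partial z/\partial x_a)'=r\sum_j(\theta_1)_{ja}\,\partial_jF(y')\,\ell_j'^{\,r-1}.$$

Indeed, the forms on the right are independent, by (6.2) with $u_j\in\mathbb Cx_2$. By induction, $F$ leaves $\exp(o(d^2))$ orbits for the other layers.

Every component of a general fibre meets $\Omega_h$, by a dimension count. Finally, an orbit is parametrised by Laurent monomials which have degree at most $r\kappa+1$ after clearing denominators. Its closure therefore has degree at most $(r\kappa+1)^\kappa=\exp(o(d^2))$. ∎

## 7. Asymptotics in the width

Take general data $(x_s,b_s)\in V\times W$, with at least $\dim S_{2D}$ samples, where $D=r^{h-1}$. Let $\mathrm{crit}(X)$ be the number of complex critical points on $\widehat X_{\rm reg}$ of the squared loss

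$$z\longmapsto\sum_s\sum_{a=1}^{d_h}\big(z_a(x_s)-b_{s,a}\big)^2.$$

Let $X_1$ be the neurovariety obtained by replacing $d_h$ by $1$.

**Proposition 7.1.** *Assume* (W) *and $r\ge3$. For large $d$,*
$$\mathrm{gED}(X_1)\le\mathrm{crit}(X)\le\mathrm{gED}(X).$$

*Proof.* The functional $\Lambda=\sum_s\mathrm{ev}_{x_s}$ is general in $S_{2D}^\vee$. The form $q_0(g,g')=\Lambda(gg')$ on $S_D$ is nondegenerate, being positive definite for general real data. Up to a constant, the loss is $q(z-u,z-u)$, with $q=q_0^{\oplus d_h}$ and $u$ general. So $\mathrm{crit}(X)=\mathrm{ED}_q(X)$, and (E2) gives the upper bound.

For one output we adapt the dimension count of [Gr, Appendix A]. Multiplication by $z\ne0$ is injective, so $\Lambda\mapsto\Lambda(z\,\cdot)$ maps onto $S_D^\vee$. For each $([z],[Y])\in\mathcal N_{X_1}$, the condition $\Lambda(z\,\cdot)\in\mathbb CY$ thus has codimension $\dim S_D-1>\dim\mathcal N_{X_1}$. By (E1), $\mathrm{ED}_{q_0}(X_1)=\mathrm{gED}(X_1)$.

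For several outputs, take $u=(u_1,0,\dots,0)$ with $u_1$ general. By (E3), each critical point on $\widehat X_1$ is nondegenerate and comes from a general parameter $\theta$. At such a parameter, the polynomials $g_j$ computed by the last hidden layer are independent, by Proposition 6.3(2). Moreover $q_0$ is nondegenerate on their span, as one sees at real parameters and data.

Choose a slice through $\theta$ that parametrises $\widehat X_1$ locally, and adjoin the other rows $w_2,\dots,w_{d_h}$ of the last layer. By the dimension formula of Proposition 6.3, this parametrises a smooth branch of $\widehat X$ of full dimension. On it the loss is

$$q_0(f_\theta-u_1,f_\theta-u_1)+\sum_{a\ge2}q_0(w_a\cdot g,\,w_a\cdot g),$$

which has a nondegenerate critical point at $(\theta,0)$. These critical points persist and remain distinct when $u$ is perturbed. For a general perturbation they lie in $\widehat X_{\rm reg}$, by the dimension count of (E3) applied to each branch. ∎

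**Theorem 7.2.** *Under* (W),

$$\log\deg X=B_0+o(d^2),\qquad\log\mathrm{gED}(X)=B_1+o(d^2).$$

*If $r\ge3$ and $d_h=o(d)$, then also $\log\mathrm{crit}(X)=B_1+o(d^2)$.*

*Proof.* In Case I, hypotheses (A), (B) and (C) of Theorem 4.2 are Lemma 5.1 and Propositions 6.3 and 6.4.

In Case II, (A) is again Lemma 5.1. Any variation $\dot\theta$ can be changed by an element of $\mathfrak t\theta$, of norm at most $d^K\|\dot\theta\|$, so that $\dot\theta_h=0$. Hence (B) follows from Proposition 6.3. The fibres are linear sections of the fibres of the full parametrisation, which gives (C). So Theorem 4.2 holds for $X_1$, with the constants $B_0',B_1'$ formed from the first $h-1$ layers.

By passing to subsequences, it remains to treat $d_h=o(d)$, where $r\ge3$. Since $X_1$ is a linear projection of $X$, we have $\deg X\ge\deg X_1$. Together with Propositions 3.1 and 7.1, this reduces all three claims to $B_t\le B_t'+o(d^2)$ for $t=0,1$.

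Multiply a minimiser $(a_1,\dots,a_{h-1})$ for $B_t'$ by $1-\epsilon$, and put $a_h=\epsilon$. This gives $B_t\le B_t'+O(\epsilon d^2)+P_h\log(2/\epsilon)$. Let $d\to\infty$, and then $\epsilon\to0$. ∎

**Theorem 7.3.** *Fix $r\ge3$. Let $n\to\infty$ and $1\le k=o(n^{r-1}/\log n)$. The $k$-th secant variety $X$ of the $r$-th Veronese embedding of $\mathbb P^{n-1}$ satisfies*

$$\log\deg X=(1+o(1))\,kn\log r,\qquad\log\mathrm{gED}(X)=(1+o(1))\,kn\log(2r-1).$$

*Proof.* Apply Theorem 4.2 to $f=\sum_{j=1}^k\ell_j^r$, with $\nu=1$ and $P=kn$. Lemma 5.1 gives (A), and Lemma 6.1 with $m=1$ gives (B).

By [COV, Theorem 1.1], a general form of degree $r\ge3$ and rank $k<\dim S_r/n$ has a unique Waring decomposition, apart from three exceptions with $n\le6$. So the general fibre has $k!\,r^k=e^{o(kn)}$ points, which is (C). ∎

## 8. The variety $\Sigma$

Put $k=d_{h-1}$, and let $g_1,\dots,g_k$ be the polynomials computed by the last hidden layer. They depend on $\theta'=(\theta_1,\dots,\theta_{h-1})$, which has $P'=\sum_{i<h}P_i$ entries. Let $\Sigma\subset\mathrm{Gr}_k(S_{r^{h-1}})$ be the closure of the set of their spans, and let $b=\dim\Sigma$. By [Gr, §7], for fixed hidden layers and large $d_h$, $\mathrm{gED}(X)$ is a polynomial in $d_h$ with leading term $4^b\deg(\Sigma)\,d_h^b/b!$.

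**Theorem 8.1.** *Fix $h,r\ge2$, and let $d/c\le d_i\le cd$ for $i<h$. For large $d$ we have $b=P'-\kappa$, and*

$$\log\deg\Sigma=\sum_{i<h}P_i\log\frac{k\,r^{h-i}P'}{P_i}+o(d^2).$$

*Proof.* The map $g_1\wedge\dots\wedge g_k$ has degrees $kD_i$, so Proposition 3.1 gives the upper bound.

For the lower bound, adjoin a Gaussian last layer with $d_h=k$, which puts us in Case I. Rescale so that $\mathbb E\|g_j\|^2=1$. Regard $g$ as a linear map on $\mathbb C^k$, let $\Pi$ be the orthogonal projection to its image, and put $\Gamma=g^*g$. The Plücker metric pulls back to

$$\omega(\dot\theta')=\|(I-\Pi)\,\dot g\,\Gamma^{-1/2}\|_F^2,$$

and $\deg\Sigma=b!\,\pi^{-b}\,\mathrm{vol}(\Sigma)$.

A variation of $\theta_h$ can cancel the contribution of $\Pi\dot g$ to $df$. So Proposition 6.3(2) shows that, with high probability, $\omega$ has kernel $\mathfrak t\theta'$ and nonzero eigenvalues at least $d^{-K}$. This gives $b=P'-\kappa$. A general fibre of $\theta'\mapsto\langle g_j\rangle$ lies in the projection of a general fibre of $f$. By Proposition 6.4 it has degree $\exp(o(d^2))$.

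Now $\mathbb E\Phi=k^2$. Lemma 5.1 and (2.2) show that $G$ differs from $\bigoplus_i(D_ik^2/P_i)I$ by $O(d)$ in expected squared Frobenius norm. Let $\Theta'$ be the part of this matrix with $i<h$, and let $G'$ be the matrix of the form $\|\dot g\|_F^2$. Read off the last diagonal block, the mixed blocks, and the mean over $\theta_h$ of the remaining block. They give

$$\mathbb E\|\Gamma-I\|_F^2=O(1),\qquad \mathbb E\sum_\alpha\|g^*\partial_\alpha g\|_F^2=O(1),\qquad \mathbb E\|kG'-\Theta'\|_F^2=O(d).$$

We have $\Gamma^{-1}\ge I-|\Gamma-I|$. Also $\Pi\le2gg^*+\Pi_0$, for a projection $\Pi_0$ of rank at most $4\|\Gamma-I\|_F^2$. Therefore

$$k\omega\ \ge\ k\|\dot g\|_F^2-k\|\Pi_0\dot g\|_F^2-2k\|g^*\dot g\|_F^2-k\,\mathrm{tr}\big(\dot g^*\dot g\,|\Gamma-I|\big).$$

The first subtracted form has expected rank $O(d)$, and the second has expected trace $O(d)$. The third has trace at most $k\|\Delta\Gamma\|_F\|\Gamma-I\|_F$, where $\Delta=\sum_{i<h}\Delta_i$. Since $\Delta\Gamma=\sum_{i<h}(D_i-N_i)\Gamma$, (2.2) bounds its expected trace by $O(d^{3/2})$.

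Hence, with high probability, $k\omega\ge(1-d^{-1/4})\Theta'$ on a subspace of codimension $O(d^{7/4}\log d)$. The remaining nonzero eigenvalues are at least $d^{-K}$. So the product of the nonzero eigenvalues of $\omega$ is at least $\exp(-o(d^2))\prod_{i<h}(D_ik/P_i)^{P_i}$.

Apply Lemma 3.3 with $w=1$, and use $\log b!=P'\log P'-P'+o(d^2)$. ∎

## Appendix A. Examples

The function minimised in (1.1) is convex on $(0,1]^h$. Lagrange multipliers give

$$a_i=1-\sqrt{1-\gamma P_i/D_i},$$

where $\gamma>0$ is determined by $\sum D_ia_i=1$. In the table, an entry $x$ stands for $x^{d^2+o(d^2)}$.

| Widths | $r$ | Degree | $\mathrm{gED}$ |
|---|---|---|---|
| $(d,d,1)$ | $\ge3$ | $r$ | $2r-1$ |
| $(d,d,d)$ | $2$ | $8$ | $11+4\sqrt6$ |
| $(d,d,d,1)$ | $3$ | $108$ | $384.6\ldots$ |

For $h$ layers with all widths equal to $d$, the degree is $(h\,r^{(h-1)/2})^{hd^2+o(d^2)}$.

Some restriction on the outputs is necessary for $r=2$: the network $(d,d,1)$ fills the space of quadrics and has degree $1$. When $r\geq3$ and $d_h$ has order $d$, Proposition 7.1 shows that $\log\mathrm{crit}(X)$ has order $d^2$, but we do not determine the constant. All our counts are of complex points. They bound the number of real critical points from above only.

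## References

- [BBH] A. Bandeira, M. Boedihardjo, R. van Handel, *Matrix concentration inequalities and free probability*, Invent. Math. 234 (2023).
- [BHKX] M. Bafna, J.-T. Hsieh, P. Kothari, J. Xu, *Polynomial-time power-sum decomposition of polynomials*, arXiv:2208.00122.
- [Ch] E. Chirka, *Complex Analytic Sets*, Kluwer, 1989.
- [COV] L. Chiantini, G. Ottaviani, N. Vannieuwenhoven, *On generic identifiability of symmetric tensors of subgeneric rank*, Trans. Amer. Math. Soc. 369 (2017).
- [DH] J. Draisma, E. Horobeţ, *The average number of critical rank-one approximations to a tensor*, Linear Multilinear Algebra 64 (2016).
- [DHOST] J. Draisma, E. Horobeţ, G. Ottaviani, B. Sturmfels, R. Thomas, *The Euclidean distance degree of an algebraic variety*, Found. Comput. Math. 16 (2016).
- [Gr] G. Graziani, *On the Euclidean distance degree of shallow polynomial networks*, arXiv:2601.16071.
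- [HR] W. Huang, J. I. Rodriguez, *Euclidean distance degrees in Macaulay2*, arXiv:2607.13277.
- [HT] U. Haagerup, S. Thorbjørnsen, *A new application of random matrices: $\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group*, Ann. of Math. 162 (2005).
- [KLW] K. Kubjas, J. Li, M. Wiesmann, *Geometry of polynomial neural networks*, Algebr. Stat. 15 (2024).
- [KMQS] K. Kozhasov, A. Muniz, Y. Qi, R. Shi, *On the minimal algebraic complexity of the rank-one approximation problem for general inner products*, arXiv:2309.15105.
- [KTB] J. Kileel, M. Trager, J. Bruna, *On the expressive power of deep polynomial neural networks*, NeurIPS 2019.
- [MCTH] D. Mehta, T. Chen, T. Tang, J. Hauenstein, *The loss surface of deep linear networks viewed through the algebraic geometry lens*, arXiv:1810.07716.
- [MS] A. Morgan, A. Sommese, *A homotopy for solving general polynomial systems that respects m-homogeneous structures*, Appl. Math. Comput. 24 (1987).
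- [MSMTK] G. L. Marchetti, V. Shahverdi, S. Mereta, M. Trager, K. Kohn, *Algebra unveils deep learning: an invitation to neuroalgebraic geometry*, ICML 2025.
- [RS] A. Rosana, O. Schmidt, *Degree of tensor train varieties via integral geometry*, arXiv:2606.11847.
- [SMK] V. Shahverdi, G. L. Marchetti, K. Kohn, *On the geometry and optimization of polynomial convolutional networks*, AISTATS 2025.
- [T1] J. Tropp, *On the conditioning of random subdictionaries*, Appl. Comput. Harmon. Anal. 25 (2008).
- [T2] J. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. 12 (2012).
- [UBDC] K. Usevich, R. Borsoi, C. Dérand, M. Clausel, *Identifiability of deep polynomial neural networks*, arXiv:2506.17093.
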